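\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\usepackage[utf8]{inputenc}
\usepackage{microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Clear}{\textnormal{\textsc{Clear}}}

\title{A Simple Deterministic Linear Time Algorithm for the\\ Maximum Overlap of Two Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chan and Hair (2025) showed that a translation maximizing the area of overlap of a convex $n$-gon and a convex $m$-gon can be found in $O(n+m)$ expected time. We give a much shorter proof, with an algorithm that is deterministic and takes $O(n+m)$ time in the worst case. The algorithm never computes an area of overlap. It writes the gradient of the area as a sum of the outputs of $O(n+m)$ binary searches, most of them very short, and runs them together by weighted prune-and-search.
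\end{abstract}

\section{Introduction}

A natural way to compare two shapes is to slide one over the other until they overlap as much as possible. This paper is about the convex planar case:

\begin{problem} \label{prob:overlap}
The input is a convex $n$-gon $P$ and a convex $m$-gon $Q$. Output a translation $t \in \R^2$ at which $f(t) := \textnormal{Area}((P+t)\cap Q)$ is largest.
\end{problem}

The question goes back to Mount, Silverman, and Wu~\cite{MountSW96}. De Berg, Cheong, Devillers, van Kreveld, and Teillaud~\cite{BergCDKT98} solved it in $O((n+m)\log(n+m))$ time, and Kweon and Zhu~\cite{KweonZ23} later reached the same bound by another route. In 2025, Chan and Hair~\cite{ChanH25} obtained a randomized algorithm with linear expected running time.

\paragraph{Motivation and Background.}
The proof of Chan and Hair is the only one we know for the linear bound, and it has many parts. The polygons are cut into blocks according to the directions of their edges. A data structure stores quadratic formulas for the overlap of most pairs of corresponding blocks, valid on a region of translations. One subroutine evaluates $f$ from this structure, by intersecting unions of blocks and using prefix sums of areas. Another rebuilds the structure with larger blocks, which requires certifying that intersections keep their combinatorial type over a whole region. Regions are shrunk with cuttings built by rejection sampling, and the recursion ends with multidimensional parametric search~\cite{Toledo92} on a parallel version of the evaluation subroutine.

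\paragraph{Our Result.}
We solve Problem~\ref{prob:overlap} in $O(n+m)$ \emph{worst-case} time, deterministically and with no general position assumption (Theorem~\ref{thm:main}). The data structure, its two subroutines, the sampling, and the parallel algorithm all become unnecessary. We import only the concavity of $\sqrt f$ and three textbook tools: linear-time median finding, Minkowski sums of convex polygons, and binary search on a convex polygon stored in a balanced tree.

\paragraph{What Can Be Pruned?}
Up to a rotation, the gradient of $f$ is the alternating sum of the points where the boundaries of $P+t$ and $Q$ cross. We distribute the possible crossings, once and for all, among $O(n+m)$ pairs of chains with separated slopes. In each pair a binary search finds the crossing, if there is one, by comparing $t$ with lines. We then advance all of these searches on the unknown optimum. Thus an edge is never pruned from a polygon, only from a pair. A search with at most $h$ comparisons left gets weight $(9/8)^h$. The total weight is linear at the start, pays for one round of prune-and-search, and drops by a constant factor in that round.

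\paragraph{Remarks.}
Most of the ingredients have precedents. Grouping edges by slope, and splitting the pairs of edges recursively into slope-separated groups, are ideas of Chan and Hair~\cite{ChanH25}. They also intersect separated chains in logarithmic time, following Dobkin and Souvaine~\cite{DobkinS91}. The gradient formula is a classical first variation; compare \cite{MeyerRS93,MountSW96}. The search by recursion on dimension is due to Megiddo~\cite{Megiddo84} and Dyer~\cite{Dyer84}, and Zemel~\cite{Zemel84} applied it to sums of many terms. Discarding a halfplane determined by a gradient is the usual cutting-plane step (e.g., \cite{Newman65}).

Exponential weights on concurrent searches are due to Cole~\cite{Cole87}, and Agarwala and Fern\'andez-Baca~\cite{AgarwalaF96} developed weighted multidimensional search. Linear-time parametric searches whose oracles become cheaper along the way were given for graph problems by Frederickson (see~\cite{FredericksonZ17}), Fern\'andez-Baca and Slutzki~\cite{FernandezS97}, and Fern\'andez-Baca~\cite{Fernandez00}. Our contribution is to observe that passing to the gradient turns Problem~\ref{prob:overlap} into a fixed list of independent searches of linear total weight, and to give a short procedure that maximizes $f$ from this list alone. We have not tried to optimize the constants.

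\section{Preliminaries}

We work on a real RAM and write $N := n+m$. The polygons have nonempty interior, their edges are listed and directed counterclockwise, and consecutive collinear edges have been merged. After an area-preserving shear, which can be chosen in $O(N)$ time, no edge is vertical. The closure of a set $C$ is denoted $\overline C$. A statement holds for \emph{almost all} $t$ if it holds outside some finite union of lines.

\paragraph{The Objective Function.}
The function $f$ is continuous, and it is positive exactly on the interior $K$ of the Minkowski sum $Q+(-P)$. This sum is a convex polygon with at most $N$ edges, which we compute in $O(N)$ time by merging the two edge lists. We use the following consequence of the Brunn--Minkowski inequality~\cite{BergCDKT98}.

\begin{lemma} \label{lem:concave}
The function $\sqrt f$ is concave on $K$.
\end{lemma}

\paragraph{The Gradient.}
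Write $(x,y)^\perp := (y,-x)$, so that $\perp$ turns an edge vector into an outward normal of the same length. For nonparallel edges $e$ of $P$ and $e'$ of $Q$, let $c_{e,e'}(t)$ be the point where the lines through $e+t$ and $e'$ meet. Define the affine map
\[ g_{e,e'}(t) := \pm\, c_{e,e'}(t)^\perp, \]
with the plus sign if $e$ is directed toward the outer side of $e'$, and the minus sign otherwise. For a set $X$ of edges of $P$ and a set $Y$ of edges of $Q$, let $g_{X,Y}(t)$ be the sum of $g_{e,e'}(t)$ over the nonparallel pairs $(e,e') \in X\times Y$ such that $e+t$ intersects $e'$. We write $g_{P,Q}$ when all edges are included.

\begin{lemma} \label{lem:gradient}
For almost all $t$, we have $\nabla f(t) = g_{P,Q}(t)$.
\end{lemma}

\begin{proof}
For almost all $t$, no vertex of either of $P+t$ and $Q$ lies on the line through an edge of the other. The boundaries then meet only in proper crossings, and the combinatorial type of $(P+t)\cap Q$ is locally constant. Replace $t$ by $t+u$ for a small vector $u$. The sides of the intersection that lie on $\partial Q$ stay on their lines. A side on $\partial(P+t)$, directed from $a$ to $b$, sweeps the signed area $u\cdot(b-a)^\perp + O(|u|^2)$. So $\nabla f(t)$ is the sum of $(b-a)^\perp$ over the latter sides.

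Along an arc of $\partial(P+t)$ that enters $Q$ at $c$ and next leaves at $c'$, this sum telescopes to $c'^\perp - c^\perp$. These are the terms of $g_{P,Q}(t)$ for the two crossings. If there are no crossings, the sum is empty or runs around all of $\partial(P+t)$, and is zero.
\end{proof}

\paragraph{Deciding Many Lines at Once.}
A \emph{flat} is a point, a line, or the plane. Removing finitely many flats of dimension $\dim L-1$ from a flat $L$ leaves convex components, which we call \emph{cells}. A line is \emph{decided} on a cell if it misses the cell or contains it. The next lemma is a form of the pairing argument of Megiddo~\cite{Megiddo84} and Dyer~\cite{Dyer84}. We include the proof, in which all medians are found in linear time~\cite{BlumFPRT73}.

\begin{lemma} \label{lem:decide}
Let $L$ be a flat and $\Gamma$ a multiset of $k \geq 1$ lines in the plane. In $O(k)$ time we can find at most three flats in $L$ of dimension $\dim L-1$ (none if $L$ is a point) such that, on each resulting cell, at least $k/8$ lines of $\Gamma$ are decided.
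\end{lemma}

\begin{proof}
If $L$ is a point, every line is decided. If $L$ is a line, take the median of the points where members of $\Gamma$ cross it, if there are any.

Let $L$ be the plane. Choose affine coordinates in which no line of $\Gamma$ is vertical and the median slope is zero. At most $k/2$ slopes are positive and at most $k/2$ are negative. We can therefore match positive lines with negative ones until one kind runs out, and match the surplus with horizontal lines. Mark the intersection point of each matched pair, and any one point on each unmatched horizontal line. This gives at least $k/2$ marks, which belong to disjoint groups of lines. Each of the four open quadrants at a mark is missed by a line of its group.

Take the vertical line through the mark of median abscissa. For each of its two closed sides, take the horizontal line through the median ordinate of the marks on that side. Consider a cell of these three lines. By symmetry, suppose it lies to the right of the vertical line and above the horizontal line chosen for the left side. Then it lies in the open northeast quadrant of at least a quarter of the marks, so at least $k/8$ lines miss it.
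\end{proof}

\section{Pairing Scheme} \label{sec:pairs}

Split the boundary of each polygon into its upper and lower hulls. A \emph{chain} is a nonempty run of consecutive edges of one hull, stored as a range of indices. A chain $X$ of $P$ and a chain $Y$ of $Q$ form a \emph{separated pair} if, for some number $s$ stored with the pair, all slopes in one chain are at least $s$ and all slopes in the other are at most $s$.

\begin{lemma} \label{lem:pairs}
In $O(N)$ time we can construct a family of separated pairs, each with an integer \emph{level} $i\geq 0$, such that:
\begin{enumerate}
\item For every edge $e$ of $P$ and $e'$ of $Q$, exactly one pair $(X,Y)$ has $e\in X$ and $e'\in Y$.
\item There are at most $8N/2^i$ pairs of level $i$, and each of their chains has at most $2^i$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Slopes are strictly monotone along each of the four hulls. Merge all $N$ edges into one list sorted by slope, breaking ties arbitrarily. For $0\leq i\leq\lceil\log_2 N\rceil$, cut the list into \emph{level-$i$ blocks} of $2^i$ consecutive edges, the last possibly shorter. The blocks form a binary tree with $O(N)$ nodes. Each block consists of at most two chains of $P$ and two of $Q$, which are found in $O(1)$ time from those of its children.

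For every two sibling blocks of level $i$, pair each chain of $P$ in either block with each chain of $Q$ in the other. This gives at most eight pairs, all separated by the first slope of the later block. There are at most $N/2^i$ choices of the two siblings, since the earlier one has exactly $2^i$ edges. Finally, two distinct edges fall in opposite siblings exactly once, just below their lowest common ancestor.
\end{proof}

\paragraph{A Search for Each Pair.}
We evaluate $g_{X,Y}$ by a binary search that looks at $t$ only through comparisons with lines.

\begin{definition}[Search] \label{def:search}
A \emph{test} names a line $\ell$ and asks whether $t$ lies on or above $\ell$ (on or to the right of $\ell$, if $\ell$ is vertical). A \emph{search} is a finite binary decision tree with a test at each internal node and an affine map $\R^2\to\R^2$ at each leaf. The tree is implicit: a node takes $O(1)$ space, and its label and children can be computed in $O(1)$ time. The \emph{value} of the search at $t$ is $g(t)$, where $g$ is the map at the leaf reached by $t$.
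\end{definition}

\begin{lemma} \label{lem:search}
For each pair $(X,Y)$ of level $i$, there is a search of depth at most $4i+4$ whose value is $g_{X,Y}(t)$ for almost all $t$.
\end{lemma}

\begin{proof}
Each comparison below asks for the sign of a nonconstant affine function of $t$, so it is a test. We may disregard ties, as they occur on only finitely many lines. In the coordinates $(x,\pm(y-sx))$, with a suitable choice of sign, $X$ is the graph of a nondecreasing function and $Y$ is the graph of a nonincreasing one. We repeatedly split a chain at its middle vertex and discard a half that misses the other chain. This does not change $g_{X,Y}(t)$.
\begin{enumerate}
\item \emph{Both chains have at least two edges.} Let $a$ and $b$ be the middle vertices of $X+t$ and $Y$, and compare their coordinates with two tests. The chain $Y$ misses the open southwest and northeast quadrants at $b$. If $a$ lies in one of these, then so does the left or right half of $X+t$, respectively, and we discard that half. Otherwise $b$ lies in the open northwest or southeast quadrant at $a$, both of which $X+t$ misses. That quadrant contains the left or right half of $Y$, respectively, and we discard that half.
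\item \emph{Exactly one chain is a single edge.} The signed height of the other chain over the line through this edge is monotone in $x$, in a known direction. One test gives the sign of this height at the middle vertex. One of the two halves has that sign throughout, and we discard it.
\item \emph{The chains are single edges $e$ and $e'$.} Compare each endpoint of $e+t$ and $e'$ with the line through the other segment. These four tests tell whether the segments cross (parallel ones never do). Output the map $g_{e,e'}$ if they cross, and the zero map otherwise.
\end{enumerate}
Each chain is halved at most $i$ times, at a cost of at most two tests each time. A node is described by $s$, two index ranges, and the answers received in the current step.
\end{proof}

From now on, ``the searches'' are those of all the pairs in Lemma~\ref{lem:pairs}. By Lemmas~\ref{lem:gradient}, \ref{lem:pairs}, and~\ref{lem:search},
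\begin{equation} \label{eq:sum}
\text{for almost all $t$, the values of the searches at $t$ add up to $\nabla f(t)$.}
\end{equation}

\section{Using Searches to Discard Translations} \label{sec:cut}

Suppose that we have run every search to its end on some convex set of translations. The following lemma lets us cut that whole set away. It applies even if the set is a point or a segment on which $f$ is not differentiable, and so it takes care of degenerate placements.

\begin{lemma}[Cut Lemma] \label{lem:cut}
Let $C\subseteq K$ be a nonempty convex set such that, in each search, all points of $C$ reach the same leaf. Let $G$ be the sum of the maps at these leaves. Then $G=\nabla q$ for a polynomial $q$ of degree at most two. Moreover, if $z$ maximizes $q$ over $\overline C$, then the set
\[ H := \{t\in\R^2 : G(z)\cdot(t-z)>0\}, \]
which is an open halfplane or empty, misses $C$ and contains every $t$ with $f(t)>f(z)$.
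\end{lemma}

\begin{proof}
Let $R$ consist of the points of $K$ that reach these leaves and lie on none of the lines tested along the way. It is the intersection of $K$ with finitely many open halfplanes, so it is open and convex. By the way tests treat ties, $t+(\eps^2,\eps)\in R$ for each $t\in C$ and all sufficiently small $\eps>0$. Hence $R\neq\emptyset$ and $\overline C\subseteq\overline R$.

By~\eqref{eq:sum}, $\nabla f=G$ at almost all points of $R$. The affine map $G$ is thus a gradient on some disk, so $G=\nabla q$ with $q$ of degree at most two. The function $f-q$ is continuous on the connected set $R$, and constant on each of the finitely many pieces into which the exceptional lines cut $R$. It is therefore constant on $R$. After adding a constant to $q$, we have $f=q$ on $\overline R$. In particular, $f(z)=\max_{\overline C}f>0$.

Since $z$ maximizes $q$ on the convex set $\overline C$, we have $G(z)\cdot(t-z)\leq 0$ for all $t\in C$. So $H$ misses $C$. Now suppose $f(t)>f(z)$, so that $t\in K$. For every $y\in R$, Lemma~\ref{lem:concave} gives
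\[ \sqrt{f(t)}-\sqrt{f(y)}\ \leq\ \frac{G(y)\cdot(t-y)}{2\sqrt{f(y)}}. \]
Letting $y\to z$ within $R$ shows that $G(z)\cdot(t-z)>0$.
\end{proof}

\section{The Linear Time Algorithm} \label{sec:alg}

The algorithm keeps one global open convex polygon $\Delta$. It starts as $K$, only shrinks, and satisfies the following invariant:
\begin{equation} \label{eq:inv}
\text{$\overline\Delta$ contains a maximizer of $f$.}
\end{equation}

A \emph{state} $(S,G)$ records our progress in the searches. The list $S$ holds the current node of each unfinished search, and $G$ is the sum of the maps output by the finished ones. The state is \emph{valid} for a set if every answer given so far is correct for every point of the set. A search of level $i$ that has received $j$ answers has \emph{weight} $w:=(9/8)^{4i+4-j}$, which is at least $1$ by Lemma~\ref{lem:search}. The weight of a state is the total weight of the searches in $S$.

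We need just one procedure. Given a flat $L$, it shrinks $\Delta$ until $\Delta$ misses $L$, unless it finds a maximizer first.

\begin{quote}
$\Clear(L,S,G)$:
\begin{enumerate}
\item While $S\neq\emptyset$ and $\Delta\cap L\neq\emptyset$, perform the following \emph{round}.
\begin{enumerate}
\item For each search in $S$, take $\lceil w\rceil$ copies of the line of its current test, where $w$ is its weight. Apply Lemma~\ref{lem:decide} to $L$ and this multiset.
\item For each of the at most three flats $L'$ obtained, call $\Clear(L',S,G)$ on a fresh copy of the state.
\item If $\Delta\cap L\neq\emptyset$, find the cell $D$ that contains it. Advance by one step every search in $S$ whose current line is decided on $D$, using the answer common to all points of $D$. If a search reaches a leaf, remove it from $S$ and add its map to $G$.
\end{enumerate}
\item If $\Delta\cap L\neq\emptyset$, compute $z$ and $H$ as in Lemma~\ref{lem:cut} for $C=\Delta\cap L$. If $\Delta\cap H=\emptyset$, output $z$ and halt the entire algorithm. Otherwise, replace $\Delta$ by $\Delta\cap H$.
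\end{enumerate}
\end{quote}

\begin{lemma} \label{lem:correct}
Suppose that \eqref{eq:inv} holds and $(S,G)$ is valid for $\Delta\cap L$. Then $\Clear(L,S,G)$ either halts with a maximizer of $f$, or returns with $\Delta\cap L=\emptyset$ and \eqref{eq:inv} still true.
\end{lemma}

\begin{proof}
We use induction on $\dim L$; no recursive calls are made when $L$ is a point. A state valid for $\Delta\cap L$ is valid for its subsets, so the induction hypothesis applies to the calls in step~1(b). If they all return, the convex set $\Delta\cap L$ misses every $L'$. It is thus empty or inside a single cell, and step~1(c) keeps the state valid. Each round empties $\Delta\cap L$ or advances some search, so the loop ends.

If $\Delta\cap L\neq\emptyset$ in step~2, then $S=\emptyset$ and Lemma~\ref{lem:cut} applies. There are two cases.
\begin{enumerate}
\item \emph{The point $z$ is not a maximizer of $f$.} The maximizer in $\overline\Delta$ then lies in the open set $H$, and hence in $\overline{\Delta\cap H}$. So the algorithm does not halt, and \eqref{eq:inv} is preserved.
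\item \emph{The point $z$ is a maximizer of $f$.} If the algorithm halts, its output is correct. Otherwise choose $y\in\Delta\cap H$. Since $z\in\overline\Delta$, the half-open segment $(z,y]$ lies in $\Delta\cap H$. So $z\in\overline{\Delta\cap H}$, and \eqref{eq:inv} is preserved.
\end{enumerate}
The new polygon $\Delta\cap H$ misses $L$ because $H$ misses $\Delta\cap L$.
\end{proof}

\begin{lemma} \label{lem:time}
On a state of weight $W\geq 1$, a call to \Clear{} performs $O(1+\log W)$ rounds of its own. Including its recursive calls, it takes $O(W)$ time, apart from the operations that access $\Delta$.
\end{lemma}

\begin{proof}
Consider a round that starts with weight $W$. Since $w\leq\lceil w\rceil\leq 2w$, the multiset has between $W$ and $2W$ lines. A cell has constant complexity, so the round takes $O(W)$ time outside its recursive calls, including the time to copy the state.

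If $\Delta\cap L$ is empty in step~1(c), the round is the last. Otherwise at least $W/8$ of the copies are decided on $D$, so the searches that advance have total weight at least $W/16$. Each loses at least a ninth of its weight, and the new weight is at most $\frac{143}{144}W$. This bounds the number of rounds, since $S$ is empty once the weight is below $1$. The time $T_d(W)$ for a flat of dimension $d\in\{0,1,2\}$ satisfies
\[ T_d(W)\ \leq\ 3\,T_{d-1}(W)+O(W)+T_d\!\left(\tfrac{143}{144}W\right), \]
where $T_{-1}=0$, and $T_d(W)=O(1)$ for $W<1$. Summing a geometric series for $d=0,1,2$ in turn gives $T_d(W)=O(W)$.
\end{proof}

\paragraph{Putting It All Together.}
It remains to clear the whole plane.

\begin{theorem} \label{thm:main}
Problem~\ref{prob:overlap} can be solved by a deterministic algorithm in $O(n+m)$ worst-case time.
\end{theorem}

\begin{proof}
In $O(N)$ time, set $\Delta:=K$, construct the pairs of Lemma~\ref{lem:pairs}, and let $S$ list the roots of their searches. Call $\Clear(\R^2,S,0)$. The call cannot return, because $\Delta=\emptyset$ contradicts~\eqref{eq:inv}. By Lemma~\ref{lem:correct}, it halts with a maximizer of $f$.

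Since $(9/8)^4<2$, the initial weight is at most
\[ \sum_{i\geq 0}\frac{8N}{2^i}\left(\frac98\right)^{4i+4}\ =\ O(N). \]
By Lemma~\ref{lem:time}, the running time is $O(N)$ plus the cost of accessing $\Delta$.

The recursion has three levels, so there are $O(\log^3N)$ calls and rounds in total. Each needs $O(1)$ operations of the following kinds: intersect $\Delta$ with a point or a line, produce a point of $\Delta$, or clip $\Delta$ by a halfplane. (Any point of $\Delta\cap L$ identifies the cell $D$.) The polygon $\Delta$ always has $O(N)$ vertices, and we keep them in order in a balanced tree, built in $O(N)$ time. Each operation then takes $O(\log^2N)$ time, using $O(1)$ binary searches, splits, and joins. The total is $O(\log^5N)=O(N)$.

Finally, finding $z$ in step~2 takes $O(1)$ further time when $L$ is a point or a line. The case $L=\R^2$ occurs at most once and takes $O(N)$ time: maximize $q$ on each edge of $\overline\Delta$, and also try the critical point of $q$ if it is unique and lies in $\Delta$. (A critical point that is not unique lies on a line where $q$ is constant, so if it is in $\Delta$, its value is also attained on an edge.)
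\end{proof}

\end{document}
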